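# A necessary and sufficient condition for the inheritance of nondegenerate equilibria in chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that some reactions of a mass action network are replaced by a mechanism which may involve new species. We determine exactly when such a replacement, whatever the rest of the network, cannot lower the number of compatible positive nondegenerate equilibria which the network admits. Nothing is assumed about the reactions removed or added. The mechanism must allow the same net conversions as the reactions it replaces, and must be able to imitate their rate laws when its new species are at steady state. If no complex contains more than one molecule of the new species, the same condition characterises the inheritance of linearly stable equilibria, and is decidable. We also show that preserving just two nondegenerate equilibria is a strictly weaker property.

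## 1. Introduction and context

A large chemical reaction network (CRN) is often shown to have several equilibria by finding a small network which does, and then applying an *inheritance theorem*. Early theorems of this kind are due to Joshi and Shiu [11], and to Feliu and Wiuf [9]. The latter treated intermediate species, assuming that the rate constants of the smaller network can be realised in the larger (see also [13]).

Banaji and Pantea [5] gave six enlargements preserving multiple positive nondegenerate equilibria (MPNE) and multiple positive linearly stable equilibria (MPSE). Their main results allow one to add $m$ reversible reactions (Theorem 5), or to insert intermediate complexes into $m$ reactions (Theorem 6), provided new species enter through a matrix of rank $m$. Further enlargements appear in [3, 8]. The conclusions have been extended to any finite number of equilibria and periodic orbits [2], and to bifurcations [4].

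These theorems give sufficient conditions for modifications of particular shapes. The conclusions of [5] ask for the best partial order for inheritance, and suggest that some modifications may preserve multistationarity for reasons which perturbation arguments cannot detect.

We consider all *local* modifications, in which any set of reactions is replaced by any other. Theorem 1 says exactly which of them preserve the number of nondegenerate equilibria in every network. It contains the mass action case of the nondegeneracy claims in Theorems 5 and 6 of [5], and its hypothesis cannot be weakened. It also shows that every such modification has a perturbative explanation. Theorems 2 and 3 add linear stability and give a simpler, decidable criterion for large classes of mechanisms.

Describing a module by its steady state inputs and outputs is an established idea [1, 14]. Simplifications valid in every context, with prescribed kinetics, are studied in [12]. Our difficulty is that all rate constants may be chosen afresh after the modification, and only the number of equilibria is observed. We overcome this with a network whose rates are almost determined, up to scaling, once it has enough equilibria. The construction uses the antithetic controller of Briat, Gupta and Khammash [7]. The device of making new species scarce and fast comes from [9, 5].

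Section 2 fixes terminology and Section 3 gives examples. The results are stated in Section 4, applied to enzyme mechanisms in Section 5, and proved in Section 6.

## 2. Background on CRNs and replacement rules

All CRNs have nonnegative integer stoichiometric coefficients and mass action kinetics. As in [5], repeated reactions, trivial reactions and idle species are permitted. We write $x\gg0$ for entrywise positivity, $\circ$ for the entrywise product, and $|\cdot|$ for the maximum norm. A solution of a square system is *nonsingular* if the Jacobian matrix there is invertible.

Let $S(\mathcal R)$ be the span of the reaction vectors of $\mathcal R$. Equilibria are *compatible* if they differ by elements of $S(\mathcal R)$. An equilibrium is *nondegenerate* (resp., *linearly stable*) if its Jacobian matrix, restricted to $S(\mathcal R)$, is invertible (resp., Hurwitz).

Let $\operatorname{cap}(\mathcal R)$ be the largest number of compatible positive nondegenerate equilibria, over all rate constants. Define $\operatorname{cap}_s(\mathcal R)$ likewise for linearly stable equilibria. Thus MPNE means $\operatorname{cap}\ge2$, and MPSE means $\operatorname{cap}_s\ge2$.

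**Definition 2.1 (Rules and hosts).** A *rule* $\mathcal M\rightsquigarrow\mathcal M'$ consists of a possibly empty CRN $\mathcal M$ on species $X=(X_1,\dots,X_n)$, and a CRN $\mathcal M'$ on $X$ and $k\ge0$ new species $Y$. A *host* is a CRN $\mathcal R=\mathcal C\cup\mathcal M$, where $\mathcal C$ is any CRN not involving $Y$. The rule turns it into $\mathcal R'=\mathcal C\cup\mathcal M'$. The host is *spanning* if $S(\mathcal M)\subseteq S(\mathcal C)$, as happens when $\mathcal C$ is fully open.

The concentrations in a host are $\xi=(x,z)\in\mathbb R^{n'}$, and we regard $\mathbb R^n$ as a subspace of $\mathbb R^{n'}$. The set of mass action vector fields of $\mathcal M$ is $\mathcal F(\mathcal M)$. With rate constants $\kappa$, the equations of $\mathcal M'$ are
$$\dot x=\alpha\,w(x,y;\kappa),\qquad \dot y=\beta\,w(x,y;\kappa),$$
where $w$ is the rate vector. The space of *net conversions* is $S_0:=\alpha(\ker\beta)$. The projection of $S(\mathcal R')$ to the $y$-coordinates is $\operatorname{im}\beta$, and
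$$S(\mathcal R')\cap(\mathbb R^{n'}\times0)=(S(\mathcal C)+S_0)\times0.\tag{2.1}$$

Let $\bar\beta$ be a maximal set of independent rows of $\beta$. Let $W$ be an integer matrix with independent rows and kernel $\operatorname{im}\beta$. For $\theta=(\kappa,\tau)$ with $\tau\in W\mathbb R^k_{\gg0}$, put
$$\Phi_\theta(x,y)=(\bar\beta w,\;Wy-\tau)\in\mathbb R^k,\qquad g_\theta(x,y)=\alpha w.$$
Note that $g_\theta\in S_0$ wherever $\Phi_\theta=0$.

**Definition 2.2 (Inner network, responses).** The *inner network* is obtained by deleting $X$ from every complex of $\mathcal M'$. It governs $y$ when $x$ is frozen. The rule is *monostable* if, for all rate constants, each positive stoichiometry class of the inner network contains exactly one equilibrium, and this is linearly stable. In that case $\Phi_\theta=0$ defines an analytic function $y_\theta(x)$. We call $r_\theta(x):=g_\theta(x,y_\theta(x))$ a *response* of $\mathcal M'$.

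## 3. An extended example

The following four rules illustrate the theorems and their limits.

**Modification 1: imitation in the limit suffices.** Replace $A\to B\to C$ by $A\to Y\to B$ and $B\to Y\to C$. The responses are the vector fields of $A\to B$, $A\to C$, $B\to C$ with rate constants $(1-\delta)\kappa_1$, $\delta\kappa_1$, $\delta\kappa_2$, where $0<\delta<1$. None belongs to $\mathcal F(\mathcal M)$, but every member of $\mathcal F(\mathcal M)$ is a limit of them. The rule never lowers $\operatorname{cap}$ or $\operatorname{cap}_s$. This follows from Theorem 3, or from [9] together with Theorem 1 of [5].

**Modification 2: the right net conversions do not suffice.** Pass all three reactions of $A\to B\to C\to A$ through one intermediate $Y$. Again $S_0=S(\mathcal M)$, but now some host loses equilibria (Corollary 4.3).

**Modification 3: a rule which always preserves MPNE, but not MPSE.** Consider
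$$2X\to X\quad\rightsquigarrow\quad X\to0,\quad 3X\to2X,\quad 4X\to3X.$$
The stoichiometric subspace of a host is unchanged. Take two compatible positive nondegenerate equilibria, at which $x=s$ and $x=t$. Replace the rate $k_0x^2$ of $2X\to X$ by
$$k_0x^2+x(x-s)(x-t)(\lambda x+\mu),\qquad \mu=\frac{k_0+\lambda st}{s+t}.$$
For small $\lambda>0$ this is a positive combination of $x,x^3,x^4$, and both points remain equilibria.

At each point, the Jacobian determinant on the stoichiometric subspace is an affine function of the derivative of the added term. It is nonzero when that derivative is zero. The derivative is zero if $s=t$, and strictly monotone in $\lambda$ otherwise. So at most two values of $\lambda$ give degeneracy, and MPNE is preserved in every host.

Now take $\mathcal C=\{X\to2X,\ 3X\to4X,\ 4X\to2X\}$. Then $\mathcal R$ admits $\dot x=-x(x-1)(x-2)(x-3)$, so $\operatorname{cap}(\mathcal R)=3$ and $\operatorname{cap}_s(\mathcal R)=2$. The vector field of $\mathcal R'$ has at most three terms. Descartes' rule gives $\operatorname{cap}(\mathcal R')\le2$, and $\operatorname{cap}_s(\mathcal R')\le1$ because adjacent roots cannot both be stable.

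**Modification 4: the inner network need not be stable.** Take $\mathcal M$ empty and add
$$X+Y_1\to2Y_1,\qquad Y_1+Y_2\to X+2Y_2,\qquad X+Y_2\to X.$$
The inner network is the Lotka scheme, whose positive equilibrium is never linearly stable. Give the three reactions rate constant $1/\delta$ and put $s=x+y_1$. If $h$ is the vector field of the host, then
$$(\dot s,\dot z)=h(s-y_1,z),\qquad \delta\dot y_1=y_1(s-y_1-y_2),\qquad \delta\dot y_2=y_2(2y_1-s).$$
The stoichiometric subspace in these coordinates is $S(\mathcal R)\times\mathbb R^2$. The fast equilibrium $y_1=y_2=s/2$ has the Hurwitz Jacobian matrix $\frac s2\left(\begin{smallmatrix}-1&-1\\2&0\end{smallmatrix}\right)$. The slow field $h(s/2,z)$ can be any mass action field of the host. By the implicit function theorem (IFT) and Lemma 6.1, the rule never lowers $\operatorname{cap}_s$.

## 4. Results on the inheritance of equilibria

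We compare $\mathcal M$ and $\mathcal M'$ by holding some combinations $Hx$ of concentrations fixed, while allowing exchange with the surroundings only along a subspace $\ker G$.

**Definition 4.1 (Probes and emulation).** A *probe* is a pair of integer matrices $G$ and $H$, of sizes $(n-d)\times n$ and $d\times n$, where $0\le d\le n$. The *full probe* has $d=n$ and $H=I$. Given $f\in\mathcal F(\mathcal M)$, a point $p\gg0$ is *regular* if it is a nonsingular solution of $Gf(x)=0$, $Hx=Hp$.

Let $\nu_\theta(u,p,\epsilon)$ count the positive nonsingular solutions $(x,y)$ of
$$\Phi_\theta(x,y)=0,\qquad Gg_\theta(x,y)=0,\qquad Hx=u\tag{4.1}$$
with $|x-p|<\epsilon$ and $|g_\theta(x,y)-f(p)|<\epsilon$.

We say that $\mathcal M'$ *emulates* $\mathcal M$ on the probe if the following holds. For every $f\in\mathcal F(\mathcal M)$, every list of regular points $p_1,\dots,p_N$ (repetitions allowed) and every $\epsilon>0$, there exist $\theta,u_1,\dots,u_N$ with
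$$\sum_{j=1}^N\nu_\theta(u_j,p_j,\epsilon)\ge N.\tag{4.2}$$

**Theorem 1 (Arbitrary rules).** *For any rule the following are equivalent.*

- *(a) $\operatorname{cap}(\mathcal R')\ge\operatorname{cap}(\mathcal R)$ for every host.*
- *(b) $S_0=S(\mathcal M)$, and $\mathcal M'$ emulates $\mathcal M$ on every probe.*

The sum in (4.2) allows a mechanism with several internal steady states to make up at one point what it misses at another. The criterion simplifies when this cannot happen.

**Theorem 2 (Monostable rules).** *For a monostable rule the following are equivalent, and there is an algorithm which decides whether they hold.*

- *(a) $\operatorname{cap}(\mathcal R')\ge\operatorname{cap}(\mathcal R)$ for every spanning host.*
- *(b) $\operatorname{cap}_s(\mathcal R')\ge\operatorname{cap}_s(\mathcal R)$ for every spanning host.*
- *(c) $S_0=S(\mathcal M)$, and each $f\in\mathcal F(\mathcal M)$ is the limit almost everywhere on $\mathbb R^n_{\gg0}$ of a sequence of responses.*

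*If (c) holds with $C^1$ convergence on compact sets, then both inequalities hold for all hosts.*

**Remark 4.2 (Relationship with Theorems 5 and 6 of [5]).** Suppose we add $m$ reversible reactions, and the $Y$-parts of their forward reaction vectors form a matrix $\hat\beta$ of rank $m$. The inner network is at equilibrium exactly when each reaction is balanced. So its positive equilibria form a set $\{y:\hat\beta^{\mathrm t}\ln y=s\}$.

Suppose instead that we split $a_i\cdot X\to b_i\cdot X$ into
$$a_i\cdot X\to c_i\cdot X+\hat\beta_i\cdot Y\to b_i\cdot X\qquad(i=1,\dots,m),$$
with no assumption on $\hat\beta=(\hat\beta_1|\cdots|\hat\beta_m)$. The inner equations are $\dot y=\sum_i(v_i-v_i'y^{\hat\beta_i})\hat\beta_i$ with $v,v'\gg0$. The equilibria again form such a set, where $s$ minimises the strictly convex, coercive function $\sum_i(v_i'e^{s_i}-v_is_i)$ on $\operatorname{im}\hat\beta^{\mathrm t}$.

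A nonempty set of this form meets each positive class exactly once [10]. In both cases the Jacobian matrix there is $-\hat\beta\operatorname{diag}(\rho)\hat\beta^{\mathrm t}\operatorname{diag}(1/y)$ with $\rho\gg0$. On $\operatorname{im}\hat\beta$ this is self-adjoint and negative definite for the inner product $\operatorname{diag}(1/y)$. So both rules are monostable, and Theorem 2 applies to every splitting.

When $\hat\beta$ has rank $m$, we have $S_0=S(\mathcal M)$ in both cases, and the responses are exactly the members of $\mathcal F(\mathcal M)$. The last claim of Theorem 2 then gives Theorems 5 and 6 of [5] for mass action kinetics.

Call a rule *first order* if each complex of $\mathcal M'$ contains at most one molecule of the new species in total.

**Theorem 3 (First order rules).** *For a first order rule the following are equivalent, and there is an algorithm which decides whether they hold.*

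- *(a) $\operatorname{cap}(\mathcal R')\ge\operatorname{cap}(\mathcal R)$ for every host.*
- *(b) $\operatorname{cap}_s(\mathcal R')\ge\operatorname{cap}_s(\mathcal R)$ for every host.*
- *(c) The inner network is weakly reversible (which makes the rule monostable), $S_0=S(\mathcal M)$, and each $f\in\mathcal F(\mathcal M)$ is a pointwise limit of responses.*

**Corollary 4.3 (One common intermediate).** *Replace nontrivial reactions $a_i\cdot X\to b_i\cdot X$, with distinct sources, by $a_i\cdot X\to Y\to b_i\cdot X$, where $Y$ is a single species. The conditions of Theorem 3 hold if and only if the half-lines $a_i+\mathbb R_{\ge0}(b_i-a_i)$ have a common point $b^*$ in the convex hull of the $b_i$.*

*Proof.* The responses are $\sum_i\kappa_ix^{a_i}(\bar b-a_i)$, where $\bar b$ is any convex combination of the $b_i$ with positive weights. Convergence to $\sum_ik_ix^{a_i}(b_i-a_i)$ means that $\kappa_i(\bar b-a_i)\to k_i(b_i-a_i)$ for each $i$. Any limit point of $\bar b$ then serves as $b^*$.

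Conversely, given $b^*$, choose $j$ with $a_j=b^*$ if there is one, and arbitrarily otherwise. Let $b^\circ$ be the mean of the $b_i$, and put
$$\bar b=b^*+\delta(b_j-b^*)+\delta^2(b^\circ-b^*).$$
Write $b^*-a_i=t_i(b_i-a_i)$. Take $\kappa_i=k_i/t_i$ if $t_i>0$, and $\kappa_i=k_i/\delta$ otherwise. Letting $\delta\to0$ gives the required convergence. Finally, $S_0$ is spanned by $S(\mathcal M)$ and the differences of the $b_i$. These lie in $S(\mathcal M)$ because each $b_i-b^*$ does. ∎

## 5. A biologically motivated example

An unbranched enzyme mechanism has enzyme forms $Y_i$, indexed modulo $m$, and steps
$$Y_{i-1}+s_i\cdot X\to Y_i+p_i\cdot X\qquad(i=1,\dots,m).$$
Any proper subset of the steps may be reversible. A *run* is a sequence of cyclically consecutive steps $i,\dots,j$, all reversible except possibly the last. Its *order* is the vector
$$o(i,j)=s_j+\sum_{l=i}^{j-1}(s_l-p_l).$$
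This is the familiar kinetic order obtained when step $j$ is rate determining and the earlier steps of the run are at equilibrium.

**Corollary 5.1 (Enzyme cycles).** *Replace $a\cdot X\to b\cdot X$ by such a mechanism, where $\sum_i(p_i-s_i)=b-a\ne0$. The conditions of Theorem 3 hold if and only if some run has order $a$.*

*Proof.* The inner network is weakly reversible and $S_0=\mathbb R(b-a)$. A response has the form $J(x)(b-a)$, where
$$J=k_i(x^{s_i}y_{i-1}-\rho_ix^{p_i}y_i)\quad\text{for every } i.$$
Here $\rho_i>0$ for reversible steps and $\rho_i=0$ otherwise. Solve for $y_{i-1}$ and iterate until an irreversible step is reached. With $\tau=\sum_iy_i$, this gives
$$\frac\tau{J(x)}=\sum_{\text{runs }i,\dots,j}\frac{\rho_i\cdots\rho_{j-1}}{k_j}\,x^{-o(i,j)}.$$
If $J$ tends to a positive multiple of $x^a$, then $x^{-a}$ lies in the span of these monomials. So $a$ is the order of a run.

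Conversely, fix a run $i,\dots,j$ of order $a$. Put $\rho_l=1/\delta$ on its nonfinal steps, and $\rho_l=\delta$ on all other reversible steps. Put $k_j=\delta$, and $k_l=1$ for $l\ne j$. As $\delta\to0$, the term of this run dominates all others. Scaling $\tau$ gives any positive multiple of $x^a$ as the limit of $J$. ∎

For example, take $A+B\to P+Q$, and the ordered mechanism
$$Y_0+A\to Y_1,\quad Y_1+B\to Y_2,\quad Y_2\to Y_3+P,\quad Y_3\to Y_0+Q,$$
with a proper subset of its steps made reversible. It preserves the numbers of nondegenerate and of stable equilibria in every host exactly when the binding of $A$ is reversible.

The ping-pong mechanism
$$Y_0+A\to Y_1,\quad Y_1\to Y_2+P,\quad Y_2+B\to Y_3,\quad Y_3\to Y_0+Q$$
fails for every proper subset of reversible steps. Any run containing both binding steps releases a product between them, so its order has a negative entry.

## 6. Proofs of the theorems

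### 6.1. Lifting equilibria

The first lemma is standard.

**Lemma 6.1 (Two time scales).** *Let $A,B,C,D$ depend continuously on $\delta\ge0$. If $D$ and $A-BD^{-1}C$ are Hurwitz at $\delta=0$, then $J=\left(\begin{smallmatrix}A&B\\C/\delta&D/\delta\end{smallmatrix}\right)$ is Hurwitz for small $\delta>0$.*

*Proof.* The eigenvalues of $J$ are the roots of $\det\left(\begin{smallmatrix}A-\lambda I&B\\C&D-\delta\lambda I\end{smallmatrix}\right)$. At $\delta=0$ this polynomial equals $\det D\,\det(A-BD^{-1}C-\lambda I)$, so one group of eigenvalues converges to those of $A-BD^{-1}C$. Since $\delta J\to\left(\begin{smallmatrix}0&0\\C&D\end{smallmatrix}\right)$, the remaining eigenvalues, multiplied by $\delta$, converge to those of $D$. ∎

Let $\Lambda=\alpha\beta^+$, where $\beta^+$ is the Moore–Penrose inverse. Then $\alpha-\Lambda\beta$ has image $S_0$ and agrees with $\alpha$ on $\ker\beta$. Put $\hat g_\theta=(\alpha-\Lambda\beta)w$. This differs from $g_\theta$ by a linear function of $\Phi_\theta$, so we may use either in Definition 4.1.

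**Lemma 6.2 (Lifting).** *Assume $S_0=S(\mathcal M)$. Let $h$ be a mass action field of $\mathcal C$, and let $V$ have independent rows and kernel $S(\mathcal R)$. Suppose that*
$$\Phi_\theta(x,y)=0,\qquad h(\xi)+\hat g_\theta(x,y)=0,\qquad V\xi=c\tag{6.1}$$
*has $N$ positive nonsingular solutions, the middle equation being read in $S(\mathcal R)$. Then $\operatorname{cap}(\mathcal R')\ge N$. If the rule is monostable and these points $\xi$ are linearly stable for $h+r_\theta$ relative to $S(\mathcal R)$, then $\operatorname{cap}_s(\mathcal R')\ge N$.*

*Proof.* Give $\mathcal M'$ the rate constants $\kappa_\delta$ for which $w(x,\delta\eta;\kappa_\delta)=w(x,\eta;\kappa)$. In the linear coordinates $\zeta=\xi-\Lambda y$, $\eta=y/\delta$, the subspace $S(\mathcal R')$ becomes $S(\mathcal R)\times\operatorname{im}\beta$. The equations become
$$\dot\zeta=h(\xi)+\hat g_\theta(x,\eta),\qquad \delta\dot\eta=\beta w(x,\eta;\kappa),\qquad \xi=\zeta+\delta\Lambda\eta.$$
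On the class $V\zeta=c$, $W\eta=\tau$, the equilibrium equations reduce to (6.1) at $\delta=0$. The IFT gives $N$ positive nondegenerate equilibria for small $\delta>0$.

For stability, apply Lemma 6.1. At $\delta=0$ the fast block is the Jacobian of the inner network on $\operatorname{im}\beta$, and its Schur complement is the Jacobian of $h+r_\theta$ on $S(\mathcal R)$. ∎

### 6.2. From finitely many points to open sets

Fix $f$, a probe, an open semialgebraic set $U\subseteq\mathbb R^d$, and an analytic semialgebraic map $\chi:U\to\mathbb R^n$. Define the error
$$e(u,x,y)=\bigl(x-\chi(u),\;g_\theta(x,y)-f(\chi(u))\bigr).$$
Let $\Sigma(\theta,\epsilon)$ consist of those $(u,x,y)$ for which $u\in U$, $(x,y)$ is a positive nonsingular solution of (4.1), and $|e|<\epsilon$.

By Bézout's theorem, (4.1) has at most $K$ nonsingular solutions. Here $K\ge1$ depends only on $\mathcal M'$, and the bound holds for real $G,H$ as well.

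**Lemma 6.3 (Sheets).** *There is an integer $D$ such that every sequence $(\theta_l,\epsilon_l)$ with $\epsilon_l\to0$ has a subsequence, and a nonzero polynomial $\Delta(u)$ of degree at most $D$, with the following property. Each $u\in U$ with $\Delta(u)\ne0$ is the centre of a ball over which, for all large $l$, $\Sigma(\theta_l,\epsilon_l)$ is a possibly empty disjoint union of graphs of analytic maps. Along these graphs, $e\to0$ in $C^1$.*

*Proof.* By the IFT, $\Sigma$ is locally an analytic graph over $u$. Implicit differentiation shows that the derivatives $\partial e_a/\partial u_i$ along it are semialgebraic in $(\theta,\epsilon,u,x,y)$.

Hardt's theorem [6, Theorem 9.3.2] says that a continuous semialgebraic map is trivial over each part of some finite semialgebraic partition of its target, compatibly with any finitely many semialgebraic subsets of its domain. Apply it to the projection of the whole family $\Sigma$ onto $(\theta,\epsilon,u)$, with the subsets $\{\pm\partial e_a/\partial u_i>\sqrt\epsilon\}$. The fibres are finite. So over each part the family is a disjoint union of continuous graphs, each contained in or disjoint from each subset.

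The parts are described by the signs of finitely many polynomials. For fixed $(\theta_l,\epsilon_l)$, let $\Delta_l(u)$ be the product of those which do not vanish identically in $u$. Its degree has a bound $D$ independent of the sequence. Scale $\Delta_l$ so that its coefficient vector has norm one, and pass to a subsequence with $\Delta_l\to\Delta\ne0$.

If $\Delta(u)\ne0$, some ball about $u$, of fixed radius $\rho$, avoids the zeros of $\Delta_l$ for large $l$. The ball then lies in a single part. This gives the graphs, which are analytic by the IFT.

If $\pm\partial e_a/\partial u_i>\sqrt{\epsilon_l}$ somewhere on a graph, the same holds on the whole graph. Then $e_a$ varies by at least $\rho\sqrt{\epsilon_l}$, contradicting $|e|<\epsilon_l$ for large $l$. ∎

### 6.3. Test networks

Fix $N\ge2$ and primes $t_1<\dots<t_N$. Define an integer vector $\ell$ by
$$\sum_{i=0}^{2N-1}\ell_it^i=-\prod_{j=1}^N(t-t_j)\prod_{j=1}^{N-1}(2t-t_j-t_{j+1}).$$
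Put $b=|\ell|$ and $\gamma(t)=(t^b,t^{b+1},\dots,t^{b+2N-1})$. Then
$$\ell\cdot\gamma(t_j)=0,\qquad \ell\cdot\gamma'(t_j)<0.$$
By Vandermonde's determinant, any $2N$ vectors $\gamma(t)$ with distinct $t>0$ are independent.

The *switch* is the network
$$(b+i)T\to(b+i+\ell_i)T\qquad(i=0,\dots,2N-1).$$
Its rate vector $\varphi(t)$ is the entrywise product of its rate constants with $\gamma(t)$, and $\dot t=\ell\cdot\varphi(t)$. Given a cone $\mathcal K$, call $t>0$ a *state* if $\ell\cdot\varphi(t)=0$ and $\varphi(t)\in\mathcal K$.

**Lemma 6.4 (Rigidity of the switch).** *For each $\eta>0$ there is a cone $\mathcal K$, defined by finitely many strict integer linear inequalities and containing every $\gamma(t_j)$, with the following property. Whenever the rate constants give at least two states, there are $\sigma>0$ and an injection $t\mapsto j(t)$ such that*
$$|\varphi(t)/\sigma-\gamma(t_{j(t)})|<\eta\quad\text{for every state }t.$$

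*Proof.* The cone $\mathcal K_\infty$ generated by the $\gamma(t_j)$ is defined by finitely many integer inequalities $L(\varphi)\ge0$. Define $\mathcal K_l$ by the corresponding inequalities $lL(\varphi)+\sum_i\varphi_i>0$. Suppose that no $\mathcal K_l$ works, and choose offending rate constants for each $l$.

There are at most $2N-1$ states. Pass to a subsequence along which their number is constant and, listing them in increasing order, each $\varphi(t)/|\varphi(t)|$ converges. The limits are nonzero elements of $\mathcal K_\infty$, hence positive.

For distinct states $t,t'$ we have $\varphi(t')=\varphi(t)\circ\gamma(t'/t)$. Comparing the ratios of the first two coordinates shows that $t'/t$ has a limit $\rho\in(0,\infty)$. Hence, after division by a common $\sigma_l>0$, the rate vectors of all states converge to nonzero elements of $\mathcal K_\infty$. The limits for $t$ and $t'$ have the form
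$$\psi=\sum_jc_j\gamma(t_j),\qquad \psi'=\sum_jc_j\gamma(\rho t_j),\qquad c_j\ge0.$$

The polynomial $s\mapsto\ell\cdot\varphi(st)/\sigma_l$ vanishes at $1$ and at $t'/t$. It converges to $\sum_jc_j\,\ell\cdot\gamma(st_j)$, whose derivative at $s=1$ is negative. By Rolle's theorem, $\rho\ne1$.

Since $\psi'\in\mathcal K_\infty$, independence forces $\rho t_j\in\{t_1,\dots,t_N\}$ whenever $c_j\ne0$. A number $\rho\ne1$ is a quotient of two primes in at most one way. Therefore $\psi=c\gamma(t_j)$ and $\psi'=c\gamma(t_{j'})$, with the same $c>0$ and with $j\ne j'$.

This holds for every pair of states. So the conclusion holds for large $l$ with $\sigma=c\sigma_l$, a contradiction. ∎

We need two more components. Let $L=L^+-L^-$ be an integer linear form in the rates of some existing reactions, split according to the signs of its coefficients.

An **integrator** for $L$ (compare [7]) has two new species $Z^\pm$ and the reactions $0\rightleftharpoons Z^++Z^-$. Each existing reaction also produces as many molecules of $Z^\pm$ as its coefficient in $L^\pm$. No existing rate changes, and
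$$\dot z^\pm=L^\pm+k_0-k_1z^+z^-.$$
Thus $L=0$ at any equilibrium.

A **guard** for $L$ is an integrator with the extra reaction $Z^+\to0$, whose species are used nowhere else. Its equilibrium equations are
$$k_2z^+=L,\qquad k_1z^+z^-=L^-+k_0.$$
For any rate constants, these have a positive solution exactly when $L>0$, and the solution is unique. The guard's $2\times2$ Jacobian block has negative trace and determinant $k_1k_2z^+>0$, so is Hurwitz.

**Lemma 6.5 (Test hosts).** *Fix $f\in\mathcal F(\mathcal M)$, a probe, regular points $p_1,\dots,p_N$ with $N>K$, and $\epsilon>0$. Assume that the probe is full, or that $S(\mathcal M)\subseteq S_0$. There is a host with $\operatorname{cap}(\mathcal R)\ge N$ such that $\operatorname{cap}(\mathcal R')\ge N$ implies (4.2) for some $\theta,u_1,\dots,u_N$. For the full probe we can also arrange that $S(\mathcal C)=\mathbb R^{n'}$ and $\operatorname{cap}_s(\mathcal R)\ge N$.*

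*Proof.* Moving the $p_j$ slightly within $\{Gf=0\}$ and halving $\epsilon$, we may assume by the IFT that each $Hp_j$ is rational. Let the columns of $E$ be an integer basis of $\ker G$, with $E=I$ for the full probe. Split each column as $E_i=E_i^+-E_i^-$ into positive and negative parts. Define $\bar a_j\in\mathbb R^d$ by $E\bar a_j=-f(p_j)$.

Choose $0<\epsilon_1<\epsilon$ so that $|v|<\epsilon_1$ implies $|Ev|<\epsilon$. As the $\gamma(t_j)$ are independent and rational, there are rational matrices $P,P^-,P^+$ with
$$P\gamma(t_j)=Hp_j,\qquad P^-\gamma(t_j)\ll(p_j,\bar a_j)\ll P^+\gamma(t_j),$$
and with each $P^\pm\gamma(t_j)$ at distance less than $\epsilon_1$ from $(p_j,\bar a_j)$. Choose $\eta$ so that this last property persists when $\gamma(t_j)$ is moved by less than $\eta$. Take $\mathcal K$ from Lemma 6.4.

**The network $\mathcal C$** consists of:

1. the switch, with rates $\varphi$;
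2. the reactions $X_i\to X_i$, with rate vector $s=\lambda\circ x$;
3. for $i=1,\dots,d$, an integrator with species $Z_i^\pm$ for $L_i=\mu(P\varphi-Hs)_i$, where the positive integer $\mu$ clears denominators;
4. for $i=1,\dots,d$, the reactions
$$Z_i^++E_i^-\cdot X\to Z_i^++E_i^+\cdot X,\qquad Z_i^-+E_i^+\cdot X\to Z_i^-+E_i^-\cdot X,$$
where $a_i$ denotes the first rate minus the second;
5. guards for the inequalities defining $\varphi\in\mathcal K$ and, after clearing denominators, for
$$P^-\varphi\ll(s,a)\ll P^+\varphi.\tag{6.2}$$

In $\mathcal R'$ we have $\dot x=g+Ea$ with $g=g_\theta(x,y)$. Its equilibrium conditions are:

- (i) $\ell\cdot\varphi(t)=0$;
- (ii) $\beta w=0$, $\;Gg=0$, $\;H(\lambda\circ x)=P\varphi(t)$;
- (iii) $Ea=-g$ and $k_{1i}z_i^+z_i^-=L_i^-+k_{0i}$;
- (iv) the guard equations.

For $\mathcal R$, omit $y$ and put $g=f(x)$.

For fixed $x$, the map $(z_i^+,z_i^-)\mapsto(z_i^+z_i^-,a_i)$ is a diffeomorphism from $\mathbb R^2_{\gg0}$ onto $(0,\infty)\times\mathbb R$. So a solution of (i) and (ii) extends uniquely to (iii). It then extends, uniquely, to (iv) exactly when the guard inequalities hold. In the same way, null vectors of the Jacobian matrix correspond bijectively to solutions of the linearisations of (i) and (ii).

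**Equilibria of $\mathcal R$.** Give $\mathcal M$ the field $f$. Give the reactions in item 4 rate constant $1/\delta$, and the other reactions of $\mathcal C$ rate constant $1$. Then $t=t_j$, $x=p_j$ determines a positive equilibrium.

Its Jacobian matrix is invertible, since $\ell\cdot\gamma'(t_j)\ne0$ and $p_j$ is regular. Hence $S(\mathcal R)=\mathbb R^{n'}$ and $\operatorname{cap}(\mathcal R)\ge N$.

**The full probe.** The space $S(\mathcal C)$ contains all guard directions, and therefore contains $\mathbb R^n$ by item 4. So $S(\mathcal C)=S(\mathcal R)=\mathbb R^{n'}$.

The Jacobian matrix is block triangular, with Hurwitz blocks for the switch and the guards. The remaining block comes from
$$\delta\dot x_i=\delta f_i(x)+z_i^+-x_iz_i^-,\qquad \dot z_i^+=c_i^+-z_i^+z_i^-,\qquad \dot z_i^-=c_i^-+\mu x_i-z_i^+z_i^-,$$
where the $c_i^\pm>0$ depend only on $t_j$. As $\delta\to0$, the equilibrium values of $z_i^\pm$ have positive limits, and the fast block tends to $-\operatorname{diag}(z_i^-)$. The limiting Schur complement is block diagonal, with blocks
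$$\begin{pmatrix}-z_i^-&-z_i^+\\ \mu/z_i^--z_i^-&\;-\mu z_i^+/(z_i^-)^2-z_i^+\end{pmatrix}.$$
These have negative trace and determinant $2\mu z_i^+/z_i^->0$. By Lemma 6.1, all $N$ equilibria are linearly stable for small $\delta$.

**Equilibria of $\mathcal R'$.** Under either hypothesis, $S(\mathcal C)+S_0=\mathbb R^{n'}$. By (2.1), $S(\mathcal R')=\mathbb R^{n'}\times\operatorname{im}\beta$.

Suppose that, for some arbitrary rate constants, $\mathcal R'$ has $N$ compatible positive nondegenerate equilibria. They share a value $\tau$ of $Wy$, and have distinct triples $(t,x,y)$. By the description of null vectors, each $(x,y)$ is a nonsingular solution of
$$\Phi_\theta=0,\qquad Gg_\theta=0,\qquad H(\lambda\circ x)=P\varphi(t).$$
At most $K$ of the equilibria share a value of $t$. Since $N>K$, the switch has at least two states, and Lemma 6.4 supplies $\sigma$ and $j(t)$.

Put $\tilde x=\lambda\circ x/\sigma$, and define $\tilde\theta=(\tilde\kappa,\tau)$ by the identity $w(\tilde x,y;\tilde\kappa)=w(x,y;\kappa)/\sigma$. An equilibrium with state $t$ gives a nonsingular solution $(\tilde x,y)$ of (4.1), with parameters $\tilde\theta$ and $u_{j(t)}:=P\varphi(t)/\sigma$.

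Dividing (6.2) by $\sigma$ shows that $(\tilde x,a/\sigma)$ is within $\epsilon_1$ of $(p_{j(t)},\bar a_{j(t)})$. Hence $g_{\tilde\theta}=-Ea/\sigma$ is within $\epsilon$ of $f(p_{j(t)})$. As $j$ is injective, all $N$ equilibria are counted separately in (4.2). Any unused $u_j$ may be chosen arbitrarily. ∎

**Lemma 6.6 (Extra net conversions).** *If $S_0\not\subseteq S(\mathcal M)$, then for every $N$ there is a spanning host with $\operatorname{cap}_s(\mathcal R)\ge N$ and $\operatorname{cap}(\mathcal R')=0$.*

*Proof.* Choose an integer vector $\omega$ orthogonal to $S(\mathcal M)$ but not to $S_0$. We may assume $N>K$. Take any host from Lemma 6.5 for the full probe, and add to $\mathcal C$ an integrator for $\omega\cdot a$, with species $Z^\pm$.

The reaction vectors of the new $\mathcal C$ lie in the hyperplane $z^+-z^-=\omega\cdot x$. They span it, because their projections span the old coordinates and they include the vector of $0\to Z^++Z^-$. The hyperplane contains $S(\mathcal M)$, so the host is spanning.

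At each of the $N$ stable equilibria, $\omega\cdot a=-\omega\cdot f=0$. Each therefore extends to a positive equilibrium in the hyperplane. The one new eigenvalue is $-k_1(z^++z^-)<0$.

By (2.1), $S(\mathcal R')$ contains every vector with zero $y$-component. The vector field of $\mathcal R'$ depends on $z^\pm$ only through $z^+z^-$. So at any positive equilibrium, the vector with entries $(z^+,-z^-)$ in these coordinates and zeros elsewhere is a null vector in $S(\mathcal R')$. ∎

### 6.4. Proofs of Theorems 1–3

*Proof of Theorem 1.* **(a) implies (b).** It suffices to verify (4.2) for $N>K$. Indeed, a shorter list may be repeated several times, and if (4.2) holds for the repeated list then it holds for one of the copies.

By Lemma 6.5, $\mathcal M'$ emulates $\mathcal M$ on the full probe. Thus every $f(p)$ is a limit of vectors in $S_0$, and so $S(\mathcal M)\subseteq S_0$. Lemma 6.5 now gives emulation on every probe. Lemma 6.6 gives $S_0\subseteq S(\mathcal M)$.

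**(b) implies (a).** Let $\xi_j=(p_j,z_j)$, $j=1,\dots,N$, be distinct positive nondegenerate equilibria of a host, with vector field $h+f$, on the class $V\xi=c$.

*Step 1: the probe of the host.* Put $S_1=S(\mathcal C)\cap\mathbb R^n$, and let $S_2$ be a rational complement of $S_1+S(\mathcal M)$ in $\mathbb R^n$. Choose an integer matrix $G$ with independent rows and kernel $S_1\oplus S_2$, and let $d=\dim\ker G$. Then $G$ maps $S(\mathcal M)$ onto $\mathbb R^{n-d}$, with kernel $S(\mathcal M)\cap S(\mathcal C)$.

Let $\pi$ be a linear projection onto $S(\mathcal C)$. The map
$$v+v'\mapsto(Gv',\;v+\pi v')\qquad(v\in S(\mathcal C),\ v'\in S(\mathcal M))\tag{6.3}$$
is a well-defined isomorphism from $S(\mathcal R)$ to $\mathbb R^{n-d}\times S(\mathcal C)$. So the $\xi_j$ are nonsingular solutions of
$$Gf(x)=0,\qquad h(\xi)+\pi f(x)=0,\qquad V\xi=c.\tag{6.4}$$

In particular, each $G\,Df(p_j)$ has full row rank. We can therefore choose an integer matrix $H$ making all the $p_j$ regular. Near $p_j$, the set $\{Gf=0\}$ consists of regular points $\chi_j(u)$, where $u=Hx$ ranges over a ball $U_j$. The map $\chi_j$ is analytic and semialgebraic.

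*Step 2: the equilibria can be moved.* Keep $f$ fixed, and let $b$ denote $c$ together with the rate constants of $\mathcal C$. For $b$ in a small open set $\Omega$, the equilibria continue to distinct, locally unique, nonsingular solutions $\xi_j(b)=(\chi_j(u_j(b)),z_j(b))$ of (6.4).

Each map $u_j:\Omega\to U_j$ is open. To see this, take $u$ near $u_j(b)$ and put $\xi=(\chi_j(u),z_j(b))$. Then $f(\chi_j(u))\in S(\mathcal M)\cap\ker G\subseteq S(\mathcal C)$. For positive $\xi$, the value $h(\xi)$ is a linear function of the rate constants with image $S(\mathcal C)$. So a small change of these constants and of $c$ makes $\xi$ a solution of (6.4). By local uniqueness it is the $j$th solution.

*Step 3: a sample in general position.* Let $D$ serve in Lemma 6.3 for all the $\chi_j$. Let $D^*$ be the dimension of the space of polynomials on $\mathbb R^d$ of degree at most $D$. Fix an integer $m>KN^2D^*$.

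Choose $b_1,\dots,b_m\in\Omega$ so that, for each $j$, no nonzero polynomial of degree at most $D$ vanishes at $u_j(b_i)$ for $D^*$ indices $i$. This is possible because we need only avoid the zero sets of finitely many interpolation determinants. Their preimages are closed and nowhere dense, since the $u_j$ are continuous and open.

Apply emulation to the $mN$ points $\chi_j(u_j(b_i))$, with $\epsilon=1/l$, to obtain parameters $\theta_l$. Pass to a subsequence along which the counts $\nu_{ij}\le K$ are constant. Then $\sum_{i,j}\nu_{ij}\ge mN$.

Write $\Sigma_j$ for the set $\Sigma$ belonging to $\chi_j$. The solutions counted by $\nu_{ij}$ have $u\to u_j(b_i)$, and lie in $\Sigma_j(\theta_l,\epsilon_l)$ for suitable $\epsilon_l\to0$. Apply Lemma 6.3 for each $j$ to obtain polynomials $\Delta_j$.

Call $i$ *good* if $\Delta_j(u_j(b_i))\ne0$ for every $j$. At most $ND^*$ indices are not good. If every good index had $\sum_j\nu_{ij}\le N-1$, we would have
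$$\sum_{i,j}\nu_{ij}\le m(N-1)+KN^2D^*<mN.$$
So some good $i$ has $\sum_j\nu_{ij}\ge N$. Fix $b=b_i$.

*Step 4: solving on the sheets.* For large $l$, there are at least $\nu_{ij}$ disjoint graphs $(x_l(u),y_l(u))$ over a fixed ball about $u_j(b)$. Along each, $x_l\to\chi_j$ and $\hat g_{\theta_l}\to f\circ\chi_j$ in $C^1$. Consider on such a graph the equations in $(u,z)$
$$h(x_l(u),z)+\pi\hat g_{\theta_l}(x_l(u),y_l(u))=0,\qquad V(x_l(u),z)=c.$$
They converge in $C^1$ to the last two equations of (6.4), restricted to $\{Gf=0\}$. For large $l$ they therefore have a nonsingular solution near $(u_j(b),z_j(b))$.

The equations $\Phi_{\theta_l}=0$, $G\hat g_{\theta_l}=0$ have independent differentials along the graph and define it locally. By (6.3), each graph thus yields a positive nonsingular solution of (6.1). Solutions with the same $j$ lie on disjoint graphs, and those with different $j$ lie near different $\xi_j(b)$. We obtain at least $N$ solutions, and Lemma 6.2 completes the proof. ∎

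*Proof of Theorem 2.* Consider the statement

> $(*)$ For every $f\in\mathcal F(\mathcal M)$ and $\epsilon\in(0,1)$ there is a $\theta$ such that each $p\in[\epsilon,1/\epsilon]^n$ is within $\epsilon$ of some $x\gg0$ with $|r_\theta(x)-f(x)|<\epsilon$.

The convergence in (c) implies $(*)$, by taking a finite net of points of convergence.

Conversely, assume $(*)$, and take the corresponding $\theta_l$ for $\epsilon_l\to0$. Apply Lemma 6.3 with the full probe and $\chi$ the identity on $\mathbb R^n_{\gg0}$. Over each ball in that lemma, $\Sigma$ is nonempty for large $l$, so it is the graph of $u\mapsto(u,y_{\theta_l}(u))$. Hence, along a subsequence,
$$r_{\theta_l}\to f\ \text{ in } C^1 \text{ near every positive point with }\Delta\ne0.\tag{6.5}$$
Thus (c) is equivalent to $(*)$ together with $S_0=S(\mathcal M)$. As $(*)$ is a first order sentence over the reals with integer coefficients, (c) is decidable by Tarski's theorem [15].

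Either (a) or (b) gives $\operatorname{cap}(\mathcal R')\ge\operatorname{cap}_s(\mathcal R)$ for spanning hosts. As in the proof of Theorem 1, Lemmas 6.5 and 6.6 then give emulation on the full probe and $S_0=S(\mathcal M)$. On this probe each term of (4.2) is at most one, so every term equals one. Applying this to a fine finite net gives $(*)$, and hence (c).

Now assume (c), and take $N$ compatible positive nondegenerate (resp., linearly stable) equilibria of a spanning host. In Step 1 above we have $d=n$, and may take $H=I$. By Step 2, a small change of $b$ moves all the equilibria off $\{\Delta=0\}$. By (6.5), $h+r_{\theta_l}$ has $N$ such equilibria on the same class for large $l$. They give nonsingular solutions of (6.1), and Lemma 6.2 yields (a) (resp., (b)).

If convergence is $C^1$ on all compact sets, the equilibria need not be moved. The last argument then applies to every host. ∎

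*Proof of Theorem 3.* The inner network is a digraph on $0,Y_1,\dots,Y_k$. At a positive equilibrium its rates form a positive circulation, so every edge lies on a cycle. If the inner network is not weakly reversible, then $\Phi_\theta=0$ has no positive solutions. In that case (a) and (b) both fail by Lemma 6.5.

Suppose it is weakly reversible. Its equations are affine. By the Perron–Frobenius theorem, the component containing $0$ contributes a Hurwitz matrix. Every other component has one conserved total, and a matrix which is Hurwitz on the subspace where that total vanishes.

The matrix-tree theorem expresses the unique equilibrium in each class through quotients of nonzero polynomials in $x$ with nonnegative coefficients (see [14]). So the rule is monostable, and $r_\theta=P_\theta/Q_\theta$. Here the degrees are bounded independently of $\theta$, and we may take the coefficients of $Q_\theta$ to be nonnegative with sum one.

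Suppose $r_{\theta_l}\to f$ almost everywhere. Along a subsequence, $Q_{\theta_l}\to Q$, where $Q>0$ on $\mathbb R^n_{\gg0}$. Then $P_{\theta_l}\to Qf$ almost everywhere, and hence coefficientwise, as the degrees are bounded. So $r_{\theta_l}\to f$ in $C^1$ on compact sets. All the claims now follow from Theorem 2. ∎

**Remark 6.7 (The full probe does not suffice in Theorem 1).** Let $\mathcal M=\{0\rightleftharpoons X_1\}$, on species $X_1,X_2$. Let $\mathcal M'$ contain
$$0\to X_1+A_1+A_2,\qquad X_1\to B_1+B_2,\qquad C_1\to0,\qquad X_2+C_2\to X_2,$$
and, for $i=1,2$,
$$A_i\to0,\qquad B_i\to0,\qquad A_i+B_i+C_i\to2C_i.$$
Let $a_i,b_i$ be the rates of the two outflows, and put $\sigma_i=a_i+b_i$. Add guards for $2\sigma_1-\sigma_2$ and $2\sigma_2-\sigma_1$. Then $S_0=S(\mathcal M)$.

Let $g$ be the net production of $X_1$. Where $\Phi_\theta=0$ we have $a_i-b_i=g$, $a_1b_1=c_1$ and $a_2b_2=c_2x_2$, with freely adjustable $c_i>0$. Hence
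$$\sigma_1^2=g^2+4c_1,\qquad \sigma_2^2=g^2+4c_2x_2.$$
At any finite set of points where $g\ne0$, small $c_i$ give positive nonsingular solutions. So emulation holds on the full probe.

For $G=(1,0)$ and $H=(0,1)$, system (4.1) has at most one positive solution, and has none unless $1/4<c_2u/c_1<4$. Emulation therefore fails at the regular points with $x_2=1$ and $x_2=100$.

## 7. Conclusions

Theorem 1 identifies all replacement rules which preserve the number of nondegenerate equilibria in every mass action host. For first order rules, the same test settles stable equilibria and can be carried out by an algorithm. Enlargements whose hypotheses concern the whole host lie outside this framework. Examples are the fully open extension and the addition of a dependent species [3].

Two natural strengthenings are false. Preserving MPNE alone does not force emulation, by Modification 3, which confirms the expectation in [5] that nonperturbative rules exist for this weaker property. Preserving stable equilibria does not force the inner network to have any linearly stable positive equilibrium, by Modification 4.

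We have not found exact criteria for MPNE alone, or for stable equilibria under arbitrary rules. We also do not know whether the condition in Theorem 1 is decidable in general.
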